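# Moduli of convexity of symmetric operator spaces: power type $q>2$ lifts, power type $2$ does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a symmetric function or sequence space, and let $E(\mathcal M)$ be the associated space of operators. We determine which power types of uniform convexity and smoothness pass from $E$ to $E(\mathcal M)$ without renorming. Every power type other than $2$ does, and power type $2$ does not. In general the modulus of convexity loses at most a logarithm, and we find the optimal exponent of that logarithm.

## 1. The problem and the results

We treat two settings together.

- **Continuous case.** $E$ is a symmetric Banach function space on $(0,\beta)$, $0<\beta\le\infty$. The von Neumann algebra $\mathcal M$ has a faithful normal semifinite trace $\tau$ with $\tau(1)\le\beta$.
- **Discrete case.** $E$ is a symmetric sequence space on $\mathbb N$ or on $\{1,\dots,n\}$, $n\ge2$. Then $\mathcal M$ is $B(\ell_2)$ or $M_n$, with $\tau=\operatorname{Tr}$.

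Let $\mu(x)$ be the singular value function, or sequence, of $x$. The space $E(\mathcal M)$ has norm $\|x\|=\|\mu(x)\|_E$. In the discrete case it is the unitary ideal $C_E$. The modulus of convexity of a normed space $X$ is
$$\delta_X(\varepsilon)=\inf\{1-\tfrac12\|x+y\|:\ \|x\|,\|y\|\le1,\ \|x-y\|\ge\varepsilon\},\qquad 0\le\varepsilon\le2 .$$
It has *power type $q$* if $\delta_X(\varepsilon)\ge c\varepsilon^q$ for some $c>0$.

**Problem.** Is $\delta_{E(\mathcal M)}$ controlled, up to equivalence, by $\delta_E$? In particular, does power type $q$ pass from $E$ to $E(\mathcal M)$?

### Previous results

The problem belongs to the lifting programme begun by Arazy [A] and by Garling and Tomczak-Jaegermann [GT]. For surveys see [PX, §5] and [CK]. The best results I know of are these.

- For Schatten classes the answer is yes, by Tomczak-Jaegermann [T1]. Ball, Carlen and Lieb [BCL] found sharp constants.
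- Suppose $E$ is $p$-convex and $q$-concave, $1<p\le2\le q<\infty$, with **both constants equal to $1$**. Then $E(\mathcal M)$ has modulus of convexity of power type $q$ and modulus of smoothness of power type $p$. This is due to Tomczak-Jaegermann [T2] for $C_E$ and to Xu [X] in general. A uniformly convex $E$ may have to be renormed to meet these hypotheses, and renorming changes the modulus.
- Chilin, Krygin and Sukochev [CKS] proved the qualitative statement that uniform convexity passes from $E$ to $E(\mathcal M)$.

The related lifting problem for the UMD property, which is invariant under renorming, was solved recently in [U].

### New results

**Theorem A.** Let $E$ be uniformly convex, and let $0<\varepsilon\le2$.

(a) With an absolute constant $c>0$,
$$\delta_{E(\mathcal M)}(\varepsilon)\ \ge\ \tfrac12\,\delta_E\Big(\frac{c\,\varepsilon}{\sqrt{\log(4/\varepsilon)}}\Big).$$

(b) If $q>2$ and $\delta_E(t)\ge(t/K)^q$ for all $t$, then $\delta_{E(\mathcal M)}(\varepsilon)\ge c_q(\varepsilon/K)^q$. Here $c_q>0$ depends only on $q$.

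(c) If $q>2$ and $\delta_E(s)\le A(s/t)^q\delta_E(t)$ for all $0<s\le t\le2$, then $\delta_{E(\mathcal M)}(\varepsilon)\ge\frac12\delta_E(c_{q,A}\,\varepsilon)$.

By (a), power type $2$ for $E$ gives $\delta_{E(\mathcal M)}(\varepsilon)\ge c\varepsilon^2/\log(4/\varepsilon)$. A logarithmic loss does occur.

**Theorem B.** For every $0<\alpha<1$ there is a symmetric sequence space $E$ such that $\delta_E$ has power type $2$, but
$$\delta_{C_E}(\varepsilon)\le \frac{C\varepsilon^2}{(\log(1/\varepsilon))^{\alpha}}\qquad\text{for all small }\varepsilon .$$
On the real symmetric $n\times n$ matrices in $C_E$, the best constant $c$ in $\delta(\varepsilon)\ge c\varepsilon^2$ is $O(n^{-\alpha})$.

There is also a function space $E$ on $(0,\infty)$ of power type $2$ such that $\delta_{E(\mathcal M)}$ obeys the displayed bound for every $\mathrm{II}_\infty$ factor $\mathcal M$.

Thus **power type $q$ always lifts if and only if $q>2$**, and the exponent $\frac12$ of the logarithm in Theorem A(a) cannot be lowered. I do not decide whether a single space can attain $\alpha=1$. The dual results on smoothness are in Section 6.

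The choice of scalars does not matter. Theorem A uses only the modulus of the real part of $E$. In Theorem B the complex space $E$ has power type $2$.

### The method

Huang and Sukochev [HS, §7 and Appendix A] describe the extreme points of a Hardy–Littlewood–Pólya orbit using two ideas, which have antecedents in [DHS]. First, equality in Ky Fan's maximum principle identifies spectral projections, one level at a time. Second, slack in a majorization can be spent on a balanced perturbation that moves mass between two sets.

We make this quantitative. At each level we measure the angles between two spectral projections. We then convert those angles into a balanced *commutative* perturbation, to which the modulus of $E$ applies.

## 2. Standard facts

In the discrete case, integrals over the index set are sums. Put $K_s(x)=\int_0^s\mu(x)$, where $s$ is a positive integer in the discrete case. Write $x\prec\prec y$ if $K_s(x)\le K_s(y)$ for all $s$. For nonnegative integrable functions, $v\prec b$ means $v\prec\prec b$ and $\int v=\int b$.

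**(F1)** (See [FK] and [HS, §2].) Each $K_s$ is a norm, and $|\tau(xy)|\le\int\mu(x)\mu(y)$. For $x\ge0$, Ky Fan's principle states that
$$K_s(x)=\sup\{\tau(ax):0\le a\le1,\ \tau(a)\le s\}.$$
By Hardy's lemma, $x\prec\prec y$ implies $\int g\mu(x)\le\int g\mu(y)$ for every nonincreasing $g\ge0$.

**(F2)** (See [LT].) A uniformly convex $E$ is reflexive. So its norm is order continuous, its dual is the Köthe dual $E'$, and
$$\|f\|_E=\max\Big\{\int g\,\mu(f):\ g\ge0\text{ nonincreasing},\ \|g\|_{E'}\le1\Big\}.$$

**(F3)** (Figiel [F]; see also [LT, §1.e].) There is an absolute constant $L\ge1$ such that, in every Banach space of dimension at least two,
$$\delta(s)/s^2\le L\,\delta(t)/t^2\qquad(0<s\le t\le2).$$

## 3. A stability theorem for Ky Fan's principle

Let $(\mathcal N,\tau)$ be a von Neumann algebra with $\tau(1)<\infty$. Let $\mathcal A=L_\infty(I)$ be a unital subalgebra of one of two kinds.

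- **Discrete case.** $\mathcal N$ is a matrix algebra, $\mathcal A$ is its diagonal, and $I$ is the ordered index set. Put $\tilde I=I$.
- **Continuous case.** $I=(0,\tau(1)]$, and $\tau$ restricts to the Lebesgue integral. Put $\tilde I=I\times(-1,1)$, with measure $ds\,d\xi/2$. Functions on $I$ are also regarded as functions on $\tilde I$.

Let $\mathcal E:\mathcal N\to\mathcal A$ be the trace-preserving conditional expectation. In this section $\|\cdot\|$ is any norm of the form
$$\|x\|=\sup_{g\in\mathcal G}\int_I g\,\mu(x),\tag{1}$$
where $\mathcal G$ is an $L_1$-bounded family of nonnegative nonincreasing functions. We apply it both to operators and to functions on $\tilde I$.

**Theorem C.** Let $u\in\mathcal N$ be positive with finite spectrum, and let $b=\mu(u)\in\mathcal A$. Let $w\in L_1(I)$ be nonnegative and nonincreasing. Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, and suppose that
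$$\|b-v\|\le\varphi\Big(\int_{\tilde I}w(b-v)\Big)\quad\text{for every }v\ge0\text{ on }\tilde I\text{ with }v\prec b.\tag{2}$$
Then there is a nonincreasing function $\gamma\ge0$ on $(0,1)$ such that
$$\int_0^12r\,\gamma(r)\,dr=\tau(w(b-u))\qquad\text{and}\qquad\|b-u\|\le48\int_0^1\varphi(\gamma(r))\,dr .$$

**Proof.**

*Step 1: two projections at each level.* For $t>0$ put
$$P_t=1_{\{b>t\}},\qquad Q_t=1_{(t,\infty)}(u),\qquad R_t=P_t-Q_t .$$
Then $\tau(P_t)=\tau(Q_t)$ and $b-u=\int_0^\infty R_t\,dt$. Since $u$ has finite spectrum, all integrals in $t$ below are finite sums.

We use the classical algebra of two projections (compare [ASS]). Dropping the index $t$, direct multiplication shows that $R^2$ commutes with $P$ and $Q$, and that
$$R^2P=P-PQP=PRP,\qquad R^2P^\perp=-P^\perp RP^\perp.\tag{3}$$
Hence, for $k\ge0$,
$$\tau(R^{2k+2}P)-\tau(R^{2k+2}P^\perp)=\tau(R^{2k+1})=\tau\big(P(1-PQP)^k\big)-\tau\big(Q(1-QPQ)^k\big)=0 .$$
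The last equality uses $\tau(P)=\tau(Q)$ and $\tau((PQP)^j)=\tau((QPQ)^j)$ for $j\ge1$.

So the spectral distributions of $R^2$ under $\tau(\,\cdot\,P)$ and $\tau(\,\cdot\,P^\perp)$ have the same moments of positive order. They therefore agree on $(0,1]$. For $0<r<1$, the projection $F_{t,r}=1_{(r,1]}(|R_t|)$ thus commutes with $P_t$ and satisfies
$$\tau(F_{t,r}P_t)=\tau(F_{t,r}P_t^\perp).\tag{4}$$

*Step 2: the function $\gamma$.* The set $\{b>t\}$ is an initial segment of $I$. If it is empty or all of $I$, then $R_t=0$ and we ignore this level. Otherwise choose $\omega_t$ with $w\ge\omega_t$ on $\{b>t\}$ and $w\le\omega_t$ elsewhere. Since $\tau(R_t)=0$ and $w$ commutes with $P_t$, (3) gives
$$\tau(wR_t)=\tau((w-\omega_t)R_t)=\tau(|w-\omega_t|R_t^2).$$
Define
$$\gamma(r)=\int_0^\infty\tau(|w-\omega_t|F_{t,r})\,dt,\qquad H_r=\int_0^\infty F_{t,r}\,dt .$$
Both are bounded and nonincreasing in $r$. Since $\int_0^12rF_{t,r}\,dr=R_t^2$, the required identity for $\gamma$ follows.

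Put $X=b-u$ and $Z=\int_0^\infty|R_t|\,dt=\int_0^1H_r\,dr$. By monotonicity, the last integral is a norm-convergent Riemann integral. We have $-Z\le X\le Z$. With $e=1_{[0,\infty)}(X)$ this gives $|X|\le eZe+e^\perp Ze^\perp$. The right side is the average of two unitary conjugates of $Z$. Hence
$$\|b-u\|\le\|Z\|\le\int_0^1\|H_r\|\,dr .$$
It remains to prove that $\|H_r\|\le48\varphi(\gamma(r))$ for each fixed $r$.

*Step 3: a commutative perturbation.* Put $f_t=\mathcal E(F_{t,r})$, so $0\le f_t\le1$. By (4),
$$\int_{\{b>t\}}f_t=\int_{\{b\le t\}}f_t=:n_t .$$
In the discrete case $n_t$ is the rank of a projection, so it is an integer.

In the discrete case, let $\xi=(\xi_i)_{i\in I}$ be independent random variables, uniform on $(-1,1)$. In the continuous case, let $\xi$ be the second coordinate on $\tilde I$. Nothing is then random, and the expectation $\mathbb E$ may be ignored. Define subsets of $\tilde I$ by
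$$G_t=\{b>t,\ 0<\xi<f_t\},\qquad T_t=\{b\le t,\ 0<-\xi<f_t\}.$$
We move mass $m_t=\min(|G_t|,|T_t|)$ from $G_t$ to $T_t$, where $|\cdot|$ denotes measure. That is, put
$$g_t=\frac{m_t}{|G_t|}1_{G_t},\qquad h_t=\frac{m_t}{|T_t|}1_{T_t},\qquad v=\int_0^\infty(1_{\{b>t\}}-g_t+h_t)\,dt ,$$
with $g_t=h_t=0$ if $m_t=0$.

Each integrand takes values in $[0,1]$ and has integral $|\{b>t\}|$. Therefore $v\ge0$, $\int v=\int b$, and
$$K_s(v)\le\int_0^\infty\min(s,|\{b>t\}|)\,dt=K_s(b).$$
So $v\prec b$. Since $\int g_t=\int h_t$,
$$\int w(g_t-h_t)=\int|w-\omega_t|(g_t+h_t)\le\int|w-\omega_t|1_{G_t\cup T_t}.$$
The right side has expectation $\frac12\tau(|w-\omega_t|F_{t,r})$. Thus $\mathbb E\int w(b-v)\le\gamma(r)$. By (2) and Jensen's inequality,
$$\mathbb E\|b-v\|\le\varphi(\gamma(r)).\tag{5}$$
All the $g_t$ are supported in $\{\xi>0\}$ and all the $h_t$ in $\{\xi<0\}$. So different levels do not cancel:
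$$|b-v|=\int_0^\infty(g_t+h_t)\,dt.\tag{6}$$

*Step 4: the perturbation dominates $H_r$.* Fix $s$, and fix $a\in\mathcal N$ with $0\le a\le1$ and $\tau(a)\le s$. Put $\bar a=\mathcal E(a)$. With $e=1_{\{\bar a\le f_t\}}\in\mathcal A$ we have
$$\tau(aF_{t,r})=\|a^{1/2}F_{t,r}\|_2^2\le\big(\|a^{1/2}e\|_2+\|e^\perp F_{t,r}\|_2\big)^2\le2\int_I\min(\bar a,f_t).\tag{7}$$
Let $S=\{|\xi|<\bar a\}$ and $\psi=\min(1,s/|S|)1_S$. Then $0\le\psi\le1$ and $\int\psi\le s$. We claim that
$$\mathbb E\int_{\tilde I}\psi\,(g_t+h_t)\ge\frac1{24}\int_I\min(\bar a,f_t).\tag{8}$$

In the continuous case $|G_t|=|T_t|=n_t/2$ and $|S|\le s$. The left side of (8) is then $|S\cap(G_t\cup T_t)|=\frac12\int\min(\bar a,f_t)$, which suffices.

In the discrete case we may assume $n_t\ge1$, and we have $s\ge1$. Fix $i$ with $b_i>t$. The event $i\in G_t\cap S$ has probability $\frac12\min(\bar a_i,f_t(i))$. It is independent of the triple
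$$N_1=|G_t\setminus\{i\}|,\qquad N_2=|T_t|,\qquad N_3=|S\setminus\{i\}| .$$
On this event,
$$\psi(i)g_t(i)=\min\Big(1,\frac s{N_3+1}\Big)\min\Big(1,\frac{N_2}{N_1+1}\Big)\ge\sum_{j\in T_t}\frac{s}{(N_1+N_2)(s+N_3)} .$$
Conditionally on $j\in T_t$, the mean of $N_1+N_2$ is at most $n_t+1\le2n_t$. The conditional mean of $s+N_3$ is at most $2s+1\le3s$. The function $1/(xy)$ is convex on the positive quadrant. By Jensen's inequality, the last sum has expectation at least
$$\sum_j\mathbb P(j\in T_t)\,\frac{s}{2n_t\cdot3s}=\frac{n_t}{2}\cdot\frac1{6n_t}=\frac1{12}.$$
Hence $\mathbb E[\psi(i)g_t(i)]\ge\frac1{24}\min(\bar a_i,f_t(i))$. For $b_i\le t$, exchanging $G_t$ and $T_t$ gives the same bound for $h_t$. Summing over $i$ proves (8).

Combining (F1), (6), (8) and (7), we get
$$\mathbb E K_s(b-v)\ge\mathbb E\int\psi|b-v|\ge\tfrac1{48}\tau(aH_r).$$
Taking the supremum over $a$ shows that $\mu(H_r)\prec\prec48\,\mathbb E\mu(b-v)$. By Hardy's lemma, (1) and (5),
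$$\|H_r\|\le48\,\mathbb E\|b-v\|\le48\varphi(\gamma(r)).\qquad\blacksquare$$

## 4. Proof of Theorem A

All three parts follow from one estimate.

**Proposition D.** Let $E$ be uniformly convex. Let $q\ge2$ and $\eta,\theta>0$ satisfy
$$t\le\theta\,(1+\delta_E(t)/\eta)^{1/q}\qquad(0\le t\le2).\tag{9}$$
Let $x_1,x_2$ lie in the unit ball of $E(\mathcal M)$, with $\frac12\|x_1+x_2\|>1-\eta/2$. Then
$$\|x_1-x_2\|\le\begin{cases}C_q\,\theta&\text{if }q>2,\\ C\,\theta\sqrt{\log(e/\theta)}&\text{if }q=2\text{ and }\theta\le1,\end{cases}$$
where $C_q$ depends only on $q$ and $C$ is absolute.

**Proof.**

*Step 1: reduction to a finite algebra.* By order continuity, we may approximate $|x_j|$ from below by simple functions of $|x_j|$ that vanish near $0$. So we may assume that each $|x_j|$ has finite spectrum and a support of finite trace.

Then $x_1,x_2$ lie in a corner $\mathcal N_0$ of $\mathcal M$ of finite trace. In the continuous case we tensor $\mathcal N_0$ with $L_\infty(0,1)$. This preserves singular values and makes the algebra atomless.

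In a finite algebra, polar decompositions can be taken with unitaries. Multiplying both $x_j$ on the left by one unitary, we may assume that $x=(x_1+x_2)/2\ge0$. Refine the chain of spectral projections of $x$ to a maximal chain. This gives a subalgebra $\mathcal A_0=L_\infty(I_0)$ as in Section 3, in which $x=\mu(x)$.

By (F2), choose a nonincreasing $w\ge0$ on $I_0$ with $\|w\|_{E'}\le1$ and $\tau(wx)=\|x\|$. Put $b_j=\mu(x_j)\in\mathcal A_0$. The two numbers $\operatorname{Re}\tau(wx_j)$ are at most $1$, and their sum exceeds $2-\eta$. Hence
$$1-\eta<\operatorname{Re}\tau(wx_j)\le\int wb_j\le1.\tag{10}$$

Define the concave nondecreasing function
$$\varphi_0(\sigma)=\min\{2,\ \theta(2+\sigma/\eta)^{1/q}\},\qquad\sigma\ge0 .$$
By (10), $\delta_E(\|b_1-b_2\|)\le\eta$. So (9) gives $\|b_1-b_2\|\le\varphi_0(0)$.

Fix $j$ and write $b=b_j$. For functions $f\ge0$ on $\tilde I_0$ we have
$$f\prec\prec b\ \text{ and }\ \int w(b-f)\le\sigma\quad\Longrightarrow\quad\|b-f\|_E\le\varphi_0(\sigma).\tag{11}$$
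Indeed, $\tilde I_0$ is isomorphic to $I_0$ as a measure space, so $\delta_E$ applies to functions on it. Both $b$ and $f$ lie in the unit ball, and $\frac12\|b+f\|\ge\frac12\int w(b+f)\ge1-\eta-\sigma$. Now apply (9).

*Step 2: passage to a positive operator.* Let $\mathcal N=M_2(\mathcal N_0)$, with trace $\operatorname{Tr}\otimes\tau$, again denoted $\tau$. Let $\mathcal A=\mathcal A_0\oplus\mathcal A_0$. Its index set $I$ is $I_0$ followed by a second copy of $I_0$. Extend $w$ and $b$ by zero.

On $\mathcal N$, and for functions on $\tilde I$, use the norm $\|y\|=\|\mu(y)1_{I_0}\|_E$. It has the form (1), and it agrees with the original norm on the corner $\mathcal N_0$.

Write $x_j=W|x_j|$ with $W$ unitary, and put
$$V=\frac12\begin{pmatrix}W+1\\W-1\end{pmatrix},\qquad u=V|x_j|V^*\in\mathcal N .$$
Since $V^*V=1$, the operator $u$ is positive with finite spectrum, and $\mu(u)=b$. Its diagonal entries satisfy $u_{11}-u_{22}=\operatorname{Re}x_j$ and $u_{22}\ge0$. So $\tau(wu)\ge\operatorname{Re}\tau(wx_j)$, and (10) gives
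$$\tau(w(b-u))\le\eta.\tag{12}$$
Also $x_j-b=\begin{pmatrix}1&1\end{pmatrix}(u-b)\begin{pmatrix}1\\-1\end{pmatrix}$, so
$$\|x_j-b\|\le2\|u-b\|.\tag{13}$$

*Step 3: hypothesis (2) holds with $\varphi=4\varphi_0$.* Let $0\le v\prec b$ on $\tilde I$. Write $v=(v',v'')$ according to the two copies of $\tilde I_0$. Put
$$y=b-v'\ \text{ on }\tilde I_0,\qquad\sigma=\int wy=\int w(b-v)\ge0,\qquad m=\int y=\int v'' .$$
By (11), $\|y\|\le\varphi_0(\sigma)$. So it suffices to prove $\|v''\|\le3\varphi_0(\sigma)$, and we may assume $m>0$.

Let $z$ be the *nondecreasing* rearrangement of $v''$ on $I_0$. Choose a nondecreasing $\zeta\ge0$ on $I_0$ with $\|\zeta\|_{E'}\le1$ and $\int\zeta z=\|z\|$.

Let $Y(r)$ be the integral of $y$ over the points whose $I_0$-coordinate is at most $r$. Then $Y\ge0$, because $v'\prec\prec b$, and $Y=m$ at the right endpoint. Hence
$$\chi(s)=\frac1m\inf_{r\ge s}Y(r)\in[0,1].$$
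Each set $\{w>\lambda\}$ is an initial segment, and it contains $s$ when $\lambda<w(s)$. Therefore
$$\sigma=\int_0^\infty\Big(\int_{\{w>\lambda\}}y\Big)d\lambda\ge m\,w(s)\chi(s).$$
Also, $m(1-\chi(s))$ is at most the integral of $|y|$ over the points beyond $s$. Since $\zeta$ is nondecreasing,
$$m\,\zeta(s)(1-\chi(s))\le\int\zeta|y|\le\varphi_0(\sigma).$$
Integrating these two inequalities against the probability density $z/m$ gives
$$\int w\chi z\le\sigma,\qquad\int\zeta(1-\chi)z\le\varphi_0(\sigma).\tag{14}$$

We apply (11) twice more.

- Take $f=b-\min(\chi z,b)$. By (14), we get $\|\min(\chi z,b)\|\le\varphi_0(\sigma)$.
- Take $f=\max(v',z)$. Then $\mu(f)\le\mu(v)$ and $f\ge v'$, so $\|(z-b)_+\|\le\|f-b\|\le\varphi_0(\sigma)$.

Finally, $z\le(1-\chi)z+\min(\chi z,b)+(z-b)_+$. Integrating against $\zeta$ gives $\|v''\|=\|z\|\le3\varphi_0(\sigma)$.

*Step 4: conclusion.* Theorem C, (12) and (13) give a function $\gamma\ge0$ with
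$$\int_0^1r\,\frac{\gamma(r)}\eta\,dr\le1,\qquad\|x_j-b_j\|\le384\int_0^1\varphi_0(\gamma(r))\,dr .$$
Note that $\varphi_0(\sigma)\le2\theta+\theta(\sigma/\eta)^{1/q}$. If $q>2$, Hölder's inequality gives
$$\int_0^1\varphi_0(\gamma(r))\,dr\le2\theta+\theta\Big(\int_0^1r^{-1/(q-1)}dr\Big)^{1-1/q}=2\theta+\theta\Big(\frac{q-1}{q-2}\Big)^{1-1/q}.$$
If $q=2$ and $\theta\le1$, use $\varphi_0\le2$ on $(0,\theta)$ and the Cauchy–Schwarz inequality on $(\theta,1)$. This gives
$$\int_0^1\varphi_0(\gamma(r))\,dr\le4\theta+\theta\sqrt{\log(1/\theta)} .$$
Since $\|b_1-b_2\|\le2\theta$, the triangle inequality finishes the proof. $\blacksquare$

**Proof of Theorem A.** Whenever the bound in Proposition D is smaller than $\varepsilon$, we have $\delta_{E(\mathcal M)}(\varepsilon)\ge\eta/2$.

(a) By (F3), condition (9) holds with $q=2$, $\eta=\delta_E(s)$ and $\theta=\sqrt L\,s$, for any $s\in(0,2]$. Take $s=c\varepsilon/\sqrt{\log(4/\varepsilon)}$. If $c$ is a small enough absolute constant, then $\theta\le1$ and $C\theta\sqrt{\log(e/\theta)}<\varepsilon$.

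(b) Condition (9) holds for every $\eta>0$, with $\theta=K\eta^{1/q}$. Take $\eta=(\varepsilon/(2C_qK))^q$.

(c) Condition (9) holds with $\eta=\delta_E(s)$ and $\theta=A^{1/q}s$. Take $s=\varepsilon/(2C_qA^{1/q})$. $\blacksquare$

## 5. Proof of Theorem B

Let $p=2/(1+\alpha)\in(1,2)$. Constants in this section may depend on $p$. Put $I_k=(k-1,k]$, and define nonincreasing functions on $(0,\infty)$ by
$$b=\sum_{k\ge1}2^{-k}1_{I_k},\qquad h=\sum_{j\ge1}2^{-j}1_{I_{2j-1}\cup I_{2j}},\qquad w=b+h .$$
We shall build a unit ball that is supported at $b$ by the functional $w$.

**Lemma E.** There is a constant $C_0$ such that every complex function $f$ with $\mu(f)=b$ satisfies
$$\|b-f\|_p^2\le C_0\operatorname{Re}\int w(b-f).$$

**Proof.** We have $\operatorname{Re}\int w(b-f)=\sigma_1+\sigma_2$, where
$$\sigma_1=\int w(b-|f|),\qquad\sigma_2=\int w(|f|-\operatorname{Re}f)\ge0 .$$
The Hardy–Littlewood inequality gives $\int h(b-|f|)\ge0$. Since $\|f\|_2=\|b\|_2$, it follows that
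$$\sigma_1\ge\int b(b-|f|)=\tfrac12\|b-|f|\|_2^2 .$$

Let $D=\{|f|\ne b\}$ and $m=\max(b,|f|)1_D$. The nonzero values of $b$ and $|f|$ are powers of $2$. So on $D$ we have $|b-|f||\ge m/2$ and $|b-f|\le2m$. In particular $\|m\|_2^2\le8\sigma_1$.

The set $\{m=2^{-k}\}$ therefore has measure at most $\min(2,\,8\sigma_14^k)$. Splitting the following sum where $4^k\sigma_1=1$, and using $p<2$, we get
$$\|(b-f)1_D\|_p^p\le2^p\sum_k2^{-kp}\min(2,\,8\sigma_14^k)\le C\sigma_1^{p/2}.$$

Off $D$ we have $|b-f|^2=2b(|f|-\operatorname{Re}f)$. Hölder's inequality gives
$$\|(b-f)1_{D^c}\|_p^2\le2\,\|b/w\|_{p/(2-p)}\,\sigma_2 .$$
The norm on the right is finite because $b/w\le b/h$ decays geometrically. $\blacksquare$

### The norm

Put $\Gamma=\int wb$. Choose $0<\kappa\le1/C_0$ with $\kappa\|b\|_p^2<\Gamma$. On complex $L_p(0,\infty)$ define the convex function
$$\Psi(f)=\operatorname{Re}\int w(f-b)+\kappa\|f-b\|_p^2 .$$
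Let $\mathbb G$ be the group of isometries $f\mapsto\zeta\cdot(f\circ\pi)$, where $|\zeta|=1$ and $\pi$ is an invertible measure-preserving map. Put
$$B=\{f\in L_p:\ \Psi(gf)\le0\text{ for all }g\in\mathbb G\}.$$
This set is closed, convex and $\mathbb G$-invariant. It is bounded because $\Psi$ is coercive. It contains a ball about $0$ because $\Psi(0)<0$. Hence $B$ is the unit ball of an equivalent norm on $L_p$. Call the resulting space $E$.

The space $E$ is symmetric. Every function of modulus at most $1$ is the average of two unimodular functions, so the norm is a lattice norm. Equimeasurable nonnegative simple functions with supports of finite measure differ by an element of $\mathbb G$. By density, $\|f\|_E$ depends only on $\mu(f)$.

Lemma E shows that $b\in B$. Also, $\Psi(f)\le0$ implies $\operatorname{Re}\int wf\le\Gamma$. Thus
$$\|b\|_E\le1,\qquad\|f\|_E\ge\Gamma^{-1}\int w\,\mu(f)\quad(f\in E).\tag{15}$$

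### The space $E$ has power type 2

We use the following inequality in $L_p$, $1<p\le2$, from [BCL]:
$$\tfrac12\big(\|f+d\|_p^2+\|f-d\|_p^2\big)\ge\|f\|_p^2+(p-1)\|d\|_p^2 .$$
Suppose $f\pm d\in B$. Applying the inequality to $gf-b$ and $gd$ gives
$$\Psi(gf)\le-\kappa(p-1)\|d\|_p^2\qquad(g\in\mathbb G).$$
The function $\Psi$ is Lipschitz on $2B$ for $\|\cdot\|_E$, say with constant $\Lambda$. Enlarge $\Lambda$ so that $s:=\kappa(p-1)\|d\|_p^2/\Lambda\le1$ for all $d\in B$. Then $\Psi((1+s)gf)\le0$ for all $g$, so $(1+s)f\in B$. Hence
$$\|f\|_E\le1-s/2\le1-c\|d\|_E^2 .$$
So $\delta_E$ has power type $2$.

The functions that are constant on each $I_k$ form a symmetric sequence space $E_d$. As a subspace of $E$, it also has power type $2$. Moreover $C_{E_d}=E(B(\ell_2))$ isometrically.

### The operator space does not

Regard $b$ and $w$ as diagonal matrices. Let $J\ge1$ and $0<t\le4^{-J}$. For each $j\le J$, let $U$ rotate the plane spanned by $e_{2j-1},e_{2j}$ through an angle $\vartheta_j$ with $\sin\vartheta_j=4^jt$. Let $U$ fix the other basis vectors, and put $y=UbU^*$. Both $b$ and $y$ lie in the unit ball.

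On the $j$-th plane the two entries of $b$ differ by $4^{-j}$, and so do the two entries of $w$. On that plane, $b-y$ has two singular values, both equal to $4^{-j}\sin\vartheta_j=t$. The plane contributes $16^{-j}\sin^2\vartheta_j=t^2$ to $\operatorname{Tr}(w(b-y))$.

Since the norm of $E$ is equivalent to that of $L_p$, and by (15) and (F1),
$$\|b-y\|\ge c_0J^{1/p}t,\qquad\Big\|\frac{b+y}2\Big\|\ge\frac{\operatorname{Tr}(w(b+y))}{2\Gamma}=1-\frac{Jt^2}{2\Gamma}.\tag{16}$$
Given a small $\varepsilon$, take $J=\lfloor\log_4(c_0/\varepsilon)\rfloor$ and $t=\varepsilon/(c_0J^{1/p})$. Then $t\le4^{-J}$, and (16) gives
$$\delta_{C_{E_d}}(\varepsilon)\le C\varepsilon^2J^{1-2/p}=C\varepsilon^2J^{-\alpha}.$$
This is the required bound. Every $\mathrm{II}_\infty$ factor $\mathcal M$ contains a trace-preserving copy of $B(\ell_2)$, so the bound also holds for $E(\mathcal M)$.

For $n\ge4$, take $J=\lfloor n/4\rfloor$ and $t=4^{-J}$. Compress $b$ and $y$ to the first $n$ coordinates. They remain in the unit ball, and their difference is unchanged. The lower bound for the midpoint in (16) drops by at most $2^{-n}/\Gamma\le t^2/\Gamma$, since $w\le1$. So on real symmetric $n\times n$ matrices, $\inf_\varepsilon\delta(\varepsilon)/\varepsilon^2=O(n^{-\alpha})$. $\blacksquare$

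## 6. Uniform smoothness

The modulus of smoothness is
$$\rho_X(t)=\sup\{\tfrac12(\|x+ty\|+\|x-ty\|)-1:\ \|x\|=\|y\|=1\}.$$

**Corollary F.** As $t\to0$, the following hold.

1. If $\rho_E(t)=O(t^p)$ with $1<p<2$, then $\rho_{E(\mathcal M)}(t)=O(t^p)$.
2. If $\rho_E(t)=O(t^2)$, then $\rho_{E(\mathcal M)}(t)=O(t^2\log(1/t))$.
3. For each $0<\alpha<1$ there is a symmetric sequence space $E$ with $\rho_E(t)=O(t^2)$ and $\rho_{C_E}(t)\ge ct^2(\log(1/t))^\alpha$.

**Proof.** For reflexive $E$ we have $E(\mathcal M)=E'(\mathcal M)^*$ isometrically [DDP]. Lindenstrauss's formula [LT, §1.e] states that
$$\rho_{X^*}(t)=\sup_{0\le\varepsilon\le2}\big(t\varepsilon/2-\delta_X(\varepsilon)\big).$$
In particular, $\rho_{X^*}(t)=O(t^p)$ exactly when $\delta_X$ has power type $p/(p-1)$. So part 1 is Theorem A(b) applied to $E'$.

For part 2, Theorem A(a) gives $\delta_{E'(\mathcal M)}(\varepsilon)\ge c\varepsilon^2/\log(4/t)$ for $\varepsilon\ge t$. These $\varepsilon$ contribute $O(t^2\log(4/t))$ to the supremum. The remaining $\varepsilon$ contribute at most $t^2/2$.

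For part 3, take the dual of the sequence space in Theorem B. Evaluate the formula at $\varepsilon=c't(\log(1/t))^\alpha$ with $c'>0$ small. $\blacksquare$
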